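\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\bv}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\ulcorner #1,#2\urcorner}
\newcommand{\fv}[1]{\lVert #1\rVert}
\newcommand{\cat}{{}^\frown}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Fact}{\mathfrak F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{The continuum as a classifier for nondeterminism}
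\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic Boolean algebra $\gimel2$ of a classical realizability model measures the nondeterminism of the underlying programming language. It is defined from a non-extensional membership relation, which is discarded when one passes to the associated model of ZF. We prove that this model of ZF nevertheless determines it. Call two sets orthogonal if every subset of their product is a countable union of rectangles. For every countable language with the instruction \emph{quote}, and every pole, the decompositions of the continuum into two orthogonal sets of reals form a Boolean algebra isomorphic to $\gimel2$. Every property of $\gimel2$ is therefore equivalent to a sentence of ordinary set theory. In particular, \emph{fork}, \emph{parallel or} and each voting instruction can be programmed exactly when an explicit statement about sets of reals is realized.
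\end{abstract}

\section{Introduction}

\paragraph*{Classical realizability}
Krivine's classical realizability turns proofs in Zermelo--Fraenkel set theory into programs. It also turns a programming language, together with a pole, into a model $\cN$ with two membership relations. The first, $\varepsilon$, is not extensional. The second, $\in$, is obtained by collapsing the first, and gives an ordinary model $\cN_\in$ of ZF. The usual way to obtain dependent choice is to add an instruction \emph{quote}, which returns the code of a program \cite{quote}. All of Krivine's standard realizability algebras have this instruction, including the one behind his model of threads \cite{ra2}.

The main invariant of $\cN$ is its characteristic Boolean algebra $\gimel2$, which has two elements exactly in the case of forcing. Its definition uses $\varepsilon$, and has no evident meaning in $\cN_\in$.

\paragraph*{Nondeterminism}
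Geoffroy \cite{geo18} discovered that $\gimel2$ measures the nondeterminism of the language. An $n$-voting instruction receives $n$ programs and follows any $n-1$ of them that agree. He showed that one can be programmed if and only if it is realized that $\gimel2$ has fewer than $2^n$ elements. The case $n=2$ is \emph{fork}, and the case $n=3$ is equivalent to \emph{parallel or}. He later obtained every first-order theory of nontrivial Boolean algebras from a suitable combination of may- and must-nondeterminism \cite{geo22}.

These results classify languages by formulas about $\varepsilon$. They leave open whether ordinary set theory sees the classification. For instance, can a sentence of ZF tell a language with \emph{parallel or} from one which only has $4$-voting?

What is known goes in one direction. In particular models, Krivine used $\gimel2$ to build sets of reals with unusual cardinalities \cite{ra2,ra3}. One example is a family of sets of reals indexed by an atomless Boolean algebra, in which disjoint joins become products and the largest set maps onto $\R$. Karagila \cite{kar} reproduced several such phenomena by symmetric extensions, and called for a closer study of the operation $\gimel$ in classical terms. To recover $\gimel2$ from $\cN_\in$, one needs a converse: an intrinsic description of Krivine's sets, and a proof that nothing else fits it. To our knowledge, no such result was available.

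\paragraph*{Factors of the continuum}
Say that $A$ and $B$ are \emph{orthogonal} if every subset of $A\times B$ is a countable union of rectangles. Say that a set of reals $A$ is a \emph{factor} if it is orthogonal to a set of reals $B$ such that $\omega\times A\times B$ maps onto $\R$. Factors are compared by surjections, up to a countable multiplier. This defines, in ZF, a partially ordered set $\Fact$. Under the axiom of choice it has two elements.

We prove that $\Fact$ is isomorphic to $\gimel2$ in every realizability model over a countable language with \emph{quote}. The same holds for languages of any size $\kappa$, provided $\gimel\kappa$ is countable in the model. Recovering a Boolean algebra from direct decompositions is a familiar idea for Boolean powers in universal algebra \cite{bs}. The difficulty here is that a factor is a bare set, with no algebraic structure for the decomposition to respect.

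\paragraph*{Outline}
Section~\ref{s:models} recalls realizability models, and Section~\ref{s:factors} defines $\Fact$ and states the main theorem. Section~\ref{s:normal} gives a normal form for definable sets. Section~\ref{s:Rb} attaches a factor to each element of $\gimel2$, and Section~\ref{s:converse}, the core of the paper, shows that there are no others. Section~\ref{s:voting} returns to nondeterminism, and Section~\ref{s:examples} shows that every level of the voting hierarchy occurs in the presence of \emph{quote}.

The paper contributes:
\begin{itemize}
\item a single definition of $\gimel2$ in the language of ZF, valid for all poles, which translates every first-order or higher-order property of $\gimel2$ into set theory;
\item for each $n$, a statement about sets of reals whose realizers can be converted into $n$-voting instructions, and conversely;
\item the classification of the factors of the continuum in the model of threads, and the failure of well-ordered choice in that model.
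\end{itemize}

\section{Realizability models of set theory}\label{s:models}

\subsection{The computational model and the language}

We use realizability algebras in the sense of \cite{ra3}. Such an algebra provides a set $\Lambda$ of terms, a set $\Pi$ of stacks, a push operation $t\cdot\pi$, processes $t\star\pi$, a set of proof-like terms, and a pole $\pole$, which is a set of processes closed under anti-evaluation. The main example is the $\lambda_c$-calculus with countably many additional instructions \cite{geo18}. We write $\underline n$ for the $n$-th numeral. The algebra lives in a ground model $\cM$ of ZFC which, as in Krivine's work, has a definable well-ordering.

Formulas use the relations $\neps$, $\notin$, $\subset$, and one function symbol for each function definable in $\cM$. A term $t$ \emph{realizes} $F$, written $t\Vdash F$, if $t\star\pi\in\pole$ for all $\pi\in\fv F$. We only need the following clauses:
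\[
\fv\bot=\Pi,\qquad \fv{a\neps b}=\{\pi;\ (a,\pi)\in b\},\qquad
\fv{\forall x\,F}=\bigcup_a\fv{F(a)},
\]
\[
\fv{F\to F'}=\{t\cdot\pi;\ t\Vdash F,\ \pi\in\fv{F'}\}.
\]
In addition, $\fv{a=b\hookrightarrow F}$ is $\fv F$ if $a=b$ and is empty otherwise. This connective is equivalent to implication. A formula is \emph{realized} if it has a proof-like realizer. By the adequacy lemma, realized formulas are closed under classical deduction. A \emph{realizability model} $\cN$ is a first-order model of the realized formulas.

\begin{notation}
We put $\gimel Y=Y\times\Pi$ and $\N=\{(n,\underline n\cdot\pi);\ n\in\omega,\ \pi\in\Pi\}$. If $\Phi(\vec x)$ is a formula of ZF, then $\bv{\Phi(\vec x)}$ is the function symbol giving its truth value, $0$ or $1$, in $\cM$.
\end{notation}

The following facts are proved in \cite{ra2,ra3} and collected in \cite[\S2]{ac}. Their realizers are explicit and do not depend on the pole.
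\begin{enumerate}
\item[(K1)] $\cN$ satisfies $\mathrm{ZF}_\varepsilon$. That is, $\varepsilon$ satisfies the axioms of ZF other than extensionality, with comprehension and collection for all formulas, and $\in$ is its extensional collapse. The collapsed structure $\cN_\in$ satisfies ZF.
\item[(K2)] Horn clauses made of equations, if true in $\cM$, are true in $\cN$.
\item[(K3)] $x\eps\gimel Y$ if and only if $\bv{x\in Y}=1$. If $x\eps a$, then $x\eps\gimel\,\mathrm{Cl}(a)$, where $\mathrm{Cl}$ is the symbol for transitive closure.
\item[(K4)] $\N$ is included in $\gimel\omega$, contains $0$, is closed under successor, and satisfies induction for all formulas.
\end{enumerate}

Unless we say otherwise, we reason in $\cN$. In particular, ``finite'' and ``countable'' have their meaning in $\cN$, and ``definable'' allows parameters and the symbol $\varepsilon$. By (K2) and (K4), $\N$ is definably in bijection with the integers of $\cN_\in$. By (K1), a definable subset of $\N$ is then a real of $\cN_\in$, and a definable collection of reals is a set of $\cN_\in$. We make these identifications silently, with $\R$ denoting the set of subsets of $\N$.

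\subsection{Internal constructions}

By (K2), $\gimel2$ is a Boolean algebra, $\bv\cdot$ takes its values in $\gimel2$ and commutes with the connectives, and implications true in $\cM$ become inequalities. We say that $\Phi$ holds \emph{on} $c\eps\gimel2$ if $c\le\bv\Phi$. Two individuals are equal if and only if they are equal on $1$.

A construction carried out in $\cM$, even one which uses choice, defines a function symbol. It can therefore be applied to individuals of $\cN$, and its properties hold on $1$. We call such constructions \emph{internal}. An \emph{internal map} from $Y$ to $Y'$ is an element of $\gimel(Y'^{\,Y})$; it sends $\gimel Y$ into $\gimel Y'$. Definition by cases gives \emph{mixing}: for all $b,x,y$, some $z$ equals $x$ on $b$ and $y$ on $\neg b$. Every set $\gimel Z$ is closed under mixing.

By induction, primitive recursive functions send $\N$ into $\N$. We code finite sequences of integers primitive recursively, as usual. We say that an individual is \emph{known on} $c$ if it equals some element of $\N$ on $c$.

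\begin{lemma}\label{l:known}
Let $n\eps\N$. If $K$ is an integer at most $n$ on some $c\ne0$, then $K$ is known on some nonzero $c'\le c$.
\end{lemma}
\begin{proof}
Use induction on $n$ and the identity $\bv{K\le n+1}=\bv{K\le n}\vee\bv{K=n+1}$.
\end{proof}

\subsection{Two hypotheses}

Fix, in $\cM$, an infinite cardinal $\kappa$ and an enumeration $(t_k)_{k<\kappa}$ of $\Lambda$. We consider two hypotheses.
\begin{enumerate}
\item[(Q)] $\kappa=\omega$, and there is a proof-like term $\varsigma$ (\emph{quote}) such that $\varsigma\star u\cdot t_k\cdot\pi\in\pole$ whenever $u\star\underline k\cdot\pi\in\pole$.
\item[(C)] $\gimel\kappa$ is countable in $\cN$.
\end{enumerate}
Hypothesis (Q) holds for every standard algebra of \cite{ra2}, whatever its pole. Hypothesis (C) corresponds to Krivine's other route to dependent choice, by an extension of the algebra \cite{ra3}.

\begin{notation}
Let $I=\N$ under (Q), and $I=\gimel\kappa$ under (C). Fix in $\cM$ a bijection $\pair\cdot\cdot:\kappa^2\to\kappa$, primitive recursive if $\kappa=\omega$. In both cases $I$ is countable, $\N\subseteq I\subseteq\gimel\kappa$, and $I$ is closed under this pairing.
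\end{notation}

\section{Factors of the continuum}\label{s:factors}

The next definition and lemma belong to ordinary set theory.

\begin{definition}
We write $A\preceq B$ if some function maps a subset of $\omega\times B$ onto $A$, and $A\equiv B$ if $A\preceq B\preceq A$. The sets $A$ and $B$ are \emph{orthogonal}, written $A\perp B$, if every subset of $A\times B$ is a countable union of rectangles $P\times Q$.

A \emph{factor} is a set of reals $A$ such that $A\perp B$ and $\R\preceq A\times B$ for some set of reals $B$. We denote by $\Fact$ the set of factors modulo $\equiv$, ordered by $\preceq$.
\end{definition}

\begin{lemma}[ZF with countable choice]\label{l:orth}\leavevmode
\begin{enumerate}
\item If $A\perp B$, $A'\preceq A$ and $B'\preceq B$, then $A'\perp B'$.
\item If $A\perp B$, $C\preceq A$ and $C\preceq B$, then $C$ is countable.
\item Let $p$ be a partial map from $\omega\times A\times B$ onto $C$, where $C\perp B$. Then $p[\omega\times A\times B_0]=C$ for some countable $B_0\subseteq B$. In particular, $C\preceq A$.
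\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p,q$ witness the two inequalities, and let $S\subseteq A'\times B'$. For all $m,n$, write $\{(a,b);\ (p(m,a),q(n,b))\in S\}$ as a countable union of rectangles. The images of all these rectangles are rectangles, and their union is $S$.

(2) By (1), $C\perp C$. A rectangle contained in the diagonal has at most one point.

(3) Write $\{(c,b);\ c\in p[\omega\times A\times\{b\}]\}$ as $\bigcup_nP_n\times Q_n$, and form $B_0$ by picking a point in each nonempty $Q_n$.
\end{proof}

\begin{remark}
Two uncountable well-orderable sets both contain a copy of $\omega_1$, so they are not orthogonal. Hence, if $\R$ can be well-ordered, the only elements of $\Fact$ are the classes of a singleton and of $\R$.
\end{remark}

\begin{theorem}\label{t:main}
Let $\cN$ be a realizability model which satisfies \textup{(Q)} or \textup{(C)}. There is a definable map $b\mapsto R_b$ from $\gimel2$ to sets of reals such that:
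\begin{enumerate}
\item every $R_b$ is a factor;
\item $R_b\preceq R_c$ if and only if $b\le c$;
\item every factor $A$ satisfies $A\equiv R_b$ for some $b$.
\end{enumerate}
Thus $\Fact$, as computed in $\cN_\in$, is a Boolean algebra isomorphic to $\gimel2$.
\end{theorem}

The proof occupies the next three sections, throughout which we assume (Q) or (C).

\section{A normal form for definable sets}\label{s:normal}

\subsection{Countable unions of internal sets}

The following proposition uses the idea behind Krivine's realizer of dependent choice \cite{quote,ra2}: a true formula has a realizer, and that realizer has an index.

\begin{proposition}\label{p:nf}
There is a set $G\subseteq I$ with the following property. For every individual $Y$ and every formula $F(x)$ with parameters, there is an internal sequence $(Z_k)_{k<\kappa}$ of subsets of $Y$ such that
\[
\{x\eps\gimel Y;\ F(x)\}=\bigcup_{k\eps G}\gimel Z_k .
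\]
\end{proposition}
\begin{proof}
Work in $\cM$, and let $G=\{(k,t_k\cdot\pi);\ k<\kappa,\ \pi\in\Pi\}$. Given $Y$ and values $\vec p$ for the parameters, put $Z_k=\{x\in Y;\ t_k\Vdash F(x,\vec p)\}$. This defines a function symbol with arguments $Y$ and $\vec p$. For $x\in Y$,
\[
\fv{\forall k\,(\bv{x\in Z_k}=1\hookrightarrow k\neps G)}
=\{t\cdot\pi;\ t\Vdash F(x,\vec p),\ \pi\in\Pi\}=\fv{\neg F(x,\vec p)}.
\]
So the identity realizes both implications between these formulas, uniformly in $Y$, $\vec p$ and $x\in Y$. Negating both sides and using (K3) gives the required equality.

The identity also realizes $\forall k\,(k\neps\gimel\kappa\to k\neps G)$. Under (Q), suppose that $u\Vdash k\neps\N$, with $k\in\omega$. Then $u\star\underline k\cdot\pi\in\pole$, so $\varsigma\star u\cdot t_k\cdot\pi\in\pole$, for all $\pi$. Hence $\varsigma$ realizes $\forall k\,(k\neps\N\to k\neps G)$. In both cases $G\subseteq I$.
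\end{proof}

\begin{remark}
The sequence $(Z_k)$ depends on the pole. The realizer of the statement that it exists does not.
\end{remark}

\begin{corollary}\label{c:cover}
Let $(E_n)_{n\eps\N}$ be a definable sequence of subsets of $\gimel Y$.
\begin{enumerate}
\item There is an internal sequence $(Z_k)_{k<\kappa}$ of subsets of $Y$ such that $E_n=\bigcup_{l\eps G}\gimel Z_{\pair ln}$ for all $n\eps\N$.
\item There is an internal sequence $(w_k)_{k<\kappa}$ such that every nonempty $E_n$ contains $w_k$ for some $k\in I$.
\end{enumerate}
Moreover, $\cN_\in$ satisfies countable choice.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{p:nf} to $\{(n,x)\eps\gimel(\kappa\times Y);\ n\eps\N,\ x\in E_n\}$, obtaining $(W_l)$. Put $Z_{\pair ln}=\{x;\ (n,x)\in W_l\}$ internally. This proves (1). For (2), let $w_k$ be, internally, an element of $Z_k$ if there is one.

Given countably many nonempty sets, collection and (K3) provide a single $\gimel Y$ which meets them all. Apply (2), and choose each time the first suitable $k$ in an enumeration of $I$.
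\end{proof}

\subsection{Full sets}

\begin{notation}
In $\cM$, let $X=2^\kappa$. For $x\in X$ and $i<\kappa$, the \emph{column} $x[i]\in X$ is given by $x[i](j)=x(\pair ij)$. For a finite sequence $s$, define $x[s]$ by $x[\emptyset]=x$ and $x[s\cat i]=x[s][i]$. A set $S\subseteq X$ is \emph{$s$-full} if $x\mapsto x[s]$ maps $S$ onto $X$.
\end{notation}

The next lemma is the diagonal argument behind K\"onig's inequality.

\begin{lemma}[in $\cM$]\label{l:full}
If $S=\bigcup_{i<\kappa}S_i$ is $s$-full, then some $S_i$ is $(s\cat i)$-full.
\end{lemma}
\begin{proof}
Otherwise choose $y\in X$ such that, for each $i$, the column $y[i]$ is not of the form $x[s\cat i]$ with $x\in S_i$. Some $x\in S$ satisfies $x[s]=y$, and this $x$ belongs to no $S_i$.
\end{proof}

\begin{proposition}[Selection]\label{p:sel}
Suppose that for every $x\eps\gimel X$ there are $n\eps\N$ and $w\eps\gimel Y$ such that $F(n,x,w)$. Then there are $n\eps\N$, $k\in I$, and internal maps $\varphi:X\to X$ and $\psi:X\to Y$ such that, for all $u\eps\gimel X$,
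\[
\varphi(u)[k]=u\quad\text{and}\quad F(n,\varphi(u),\psi(u)).
\]
\end{proposition}
\begin{proof}
Apply Corollary~\ref{c:cover}(1) to $E_n=\{(x,w)\eps\gimel(X\times Y);\ F(n,x,w)\}$. Let $Z'_k$ be the internal projection of $Z_k$ on $X$. By Lemma~\ref{l:full}, we can choose $y\in X$ internally so that, for all $k<\kappa$, if $y\in Z'_k$ then $Z'_k$ is $k$-full. By hypothesis, $y\eps\gimel Z'_k$ for some $k=\pair ln$ with $l\eps G$ and $n\eps\N$. So $Z'_k$ is $k$-full on $1$. Choose internally, for each $u$, a pair $(\varphi(u),\psi(u))\in Z_k$ with $\varphi(u)[k]=u$.
\end{proof}

\section{The factors $R_b$}\label{s:Rb}

The construction of this section is a version, for arbitrary poles, of Krivine's construction of sets of reals from $\gimel2$ \cite{ra2,ra3}.

\begin{lemma}
There is a countable set $C$ of nonzero elements of $\gimel2$ such that every nonzero element lies above one of them.
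\end{lemma}
\begin{proof}
Write $\{b\eps\gimel2;\ b\ne0\}=\bigcup_{k\eps G}\gimel Z_k$. If $\gimel Z_k$ is nonempty, then the internal minimum of $Z_k\subseteq2$ is its least element. Let $C$ consist of these minima, for $k\eps G$.
\end{proof}

\begin{definition}
For $x,y\eps\gimel X$ and $c\eps\gimel2$, we write $x\sim_cy$ if $c\wedge x(i)=c\wedge y(i)$ for all $i\in I$. For a definable downward closed set $V\subseteq\gimel2$, we put
\[
r_V(x)=\{(c,i)\in C\times I;\ c\in V,\ c\le x(i)\},\qquad R_V=\{r_V(x);\ x\eps\gimel X\}.
\]
We regard $r_V(x)$ as a real, through a fixed injection of $C\times I$ into $\N$. When $V=\{c;\ c\le b\}$, we write $r_b$ and $R_b$. We write $r$ for $r_1$.
\end{definition}

By density of $C$, we have $r_V(x)=r_V(y)$ if and only if $x\sim_cy$ for all $c\in V$. In particular, $r_V(x)$ is a function of $r_W(x)$ whenever $V\subseteq W$.

\begin{proposition}\label{p:Rb}\leavevmode
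\begin{enumerate}
\item Some function maps $R_1$ onto $\R$.
\item Let $b_1,\dots,b_n$ be a partition of $1$. Then $r(x)\mapsto(r_{b_i}(x))_i$ is a bijection from $R_1$ onto $\prod_iR_{b_i}$. Every subset of this product is a countable union of boxes $\prod_iP_i$.
\item If $b\ne0$, then $R_b$ is uncountable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Send $r(x)$ to $\{n\eps\N;\ x(\pair kn)=1\text{ for some }k\eps G\}$. Any real can be written as $\bigcup_{k\eps G}\gimel Z_k$. It is then the image of $r(x)$, where $x$ is defined internally by $x(\pair kn)=\bv{n\in Z_k}$.

(2) The map is injective because the $b_i$ cover $1$, and surjective by mixing. Given a subset $S$ of the product, write $\{x;\ (r_{b_i}(x))_i\in S\}$ as $\bigcup_{k\eps G}\gimel Z_k$. Since $\gimel Z_k$ is closed under mixing, its image is the box $\prod_ir_{b_i}[\gimel Z_k]$.

(3) If $R_b$ is countable, Proposition~\ref{p:sel} gives $k\in I$ and $\varphi$ such that $\varphi(u)[k]=u$ and $r_b(\varphi(u))$ does not depend on $u$. Take for $u$ the constant sequences $\mathbf 0$ and $\mathbf 1$. Comparing position $\pair k0$ gives $b\wedge0=b\wedge1$.
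\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{t:main}]
By Proposition~\ref{p:Rb}, $R_b\perp R_{\neg b}$ and $\R\preceq R_b\times R_{\neg b}$, so $R_b$ is a factor. If $b\le c$, then $R_b\preceq R_c$. Conversely, if $R_b\preceq R_c$, then $R_{b\wedge\neg c}$ is below both $R_c$ and $R_{\neg c}$. It is therefore countable, so $b\wedge\neg c=0$.
\end{proof}

We shall exploit orthogonality through the following two lemmas.

\begin{lemma}[Separation]\label{l:sep}
If $R_V\perp R_W$, then there is $b\eps\gimel2$ such that every element of $V$ is below $b$ and every element of $W$ is below $\neg b$.
\end{lemma}
\begin{proof}
Write $S=\{(r_V(x),r_W(x));\ x\eps\gimel X\}$ as $\bigcup_nP_n\times Q_n$. Proposition~\ref{p:sel} gives $n$, $k$ and $\varphi$ such that $\varphi(u)[k]=u$ and $(r_V(\varphi(u)),r_W(\varphi(u)))\in P_n\times Q_n$ for all $u$. Then $(r_V(\varphi(\mathbf 1)),r_W(\varphi(\mathbf 0)))$ belongs to $S$, so it equals $(r_V(z),r_W(z))$ for some $z$. Take $b=z(\pair k0)$.
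\end{proof}

\begin{lemma}[Common quotients]\label{l:quot}
Let $A\perp B$, and let $E$ be a definable equivalence relation on $\gimel Y$. Let $\alpha:\gimel Y\to A$ and $\beta:\gimel Y\to B$ be definable maps such that each of $\alpha(u)=\alpha(v)$ and $\beta(u)=\beta(v)$ implies $u\mathrel Ev$. Then there is an internal sequence $(w_k)_{k<\kappa}$ in $Y$ such that every class contains $w_k$ for some $k\in I$.
\end{lemma}
\begin{proof}
Write $S=\{(\alpha(u),\beta(v));\ u\mathrel Ev\}$ as $\bigcup_nP_n\times Q_n$. The sets $E_n=\{u;\ (\alpha(u),\beta(u))\in P_n\times Q_n\}$ cover $\gimel Y$. If $u,u'\in E_n$, then $(\alpha(u),\beta(u'))\in S$, and the hypothesis gives $u\mathrel Eu'$. Now apply Corollary~\ref{c:cover}(2).
\end{proof}

\section{There are no other factors}\label{s:converse}

Fix sets of reals $A\perp B$ with $\R\preceq A\times B$. We must find $b$ such that $A\equiv R_b$.

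\subsection{Lifting the decomposition}

\begin{definition}
An \emph{$A$-map} is an internal map $\theta:X\to X$ such that $r(\theta(u))\in A$ for all $u\eps\gimel X$, and similarly for $B$. An internal map $\theta$ is \emph{faithful on} $c$ if, for all $c'\le c$ and all $u,v$, the relation $\theta(u)\sim_{c'}\theta(v)$ implies $u\sim_{c'}v$.
\end{definition}

\begin{lemma}\label{l:lift}
After replacing $A$ and $B$ by equivalent sets, there are an $A$-map $f$ and a $B$-map $g$ such that, for all $c,u,v$,
\begin{equation}\label{e:joint}
f(u)\sim_cf(v)\ \text{ and }\ g(u)\sim_cg(v)\quad\Longrightarrow\quad u\sim_cv .
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be a partial map from $\omega\times A\times B$ onto $R_1$. By Proposition~\ref{p:Rb}(1), there is a partial map $e$ from $R_1$ onto $A$. Apply Lemma~\ref{l:orth}(3) to $e\circ h$, obtaining a countable $B_0\subseteq B$. The set $A_1=h[\omega\times A\times B_0]$ is included in $R_1$ and satisfies $A\preceq A_1\preceq A$. Treating $B$ in the same way, we may assume that $A,B\subseteq R_1$.

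Choose $h$ again for these new sets. For every $x\eps\gimel X$ there are $n\eps\N$ and $z,w\eps\gimel X$ with $r(z)\in A$, $r(w)\in B$ and $h(n,r(z),r(w))=r(x)$. Proposition~\ref{p:sel} gives $n$, $k\in I$, an internal $\varphi$, an $A$-map $f$ and a $B$-map $g$ such that
\[
\varphi(u)[k]=u\quad\text{and}\quad h\bigl(n,r(f(u)),r(g(u))\bigr)=r(\varphi(u)).
\]
Since $k\in I$, the real $r(\varphi(u))$ determines $r(u)$. This proves \eqref{e:joint} for $c=1$. For general $c$, apply that case to $u$ and to the element which equals $v$ on $c$ and $u$ on $\neg c$.
\end{proof}

The main step is to show that, locally, one of the two sides carries all the information.

\begin{proposition}\label{p:key}
There is a finite family of $A$-maps and $B$-maps such that, below every nonzero element of $\gimel2$, there is a nonzero element on which some map of the family is faithful.
\end{proposition}

\begin{proof}[Proof under \textup{(C)}]
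The least position at which $x$ and $y$ differ (or $0$, if there is none) belongs to $I=\gimel\kappa$. Hence $x\sim_cy$ means that $x=y$ on $c$.

Choose internally two distinct points $u,v$ with the same image under $(f,g)$ if there are any, and $u=v$ otherwise. By \eqref{e:joint}, $u=v$. Thus $(f,g)$ is injective on $1$, and so, internally, one of $f[X]$ and $g[X]$ has cardinality $2^\kappa$. Let $b=\bv{\,|f[X]|=2^\kappa}$. Choose an internal $\varphi:X\to X$ such that $f\varphi$ is injective on $b$ and $g\varphi$ is injective on $\neg b$. These two maps form the required family.
\end{proof}

\subsection{Faithful maps in the presence of \emph{quote}}

Assume (Q), so that $X=2^\omega$ and $I=\N$. The argument above fails, because $r$ forgets the positions in $\gimel\omega\setminus\N$, and an injection chosen in $\cM$ need not respect this loss of information. Instead, we try to split $X$ repeatedly according to the bits of $f$, and separately according to the bits of $g$. Where one of the attempts gets stuck, we obtain a faithful map. If both go on forever, $A$ and $B$ have an uncountable common quotient.

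\paragraph*{The splitting tree}
Work in $\cM$, with an arbitrary $f:X\to X$. For each binary string $\tau$ we define a sequence $s_\tau$, an $s_\tau$-full set $S_\tau$, a position $m_\tau\in\omega\cup\{\infty\}$ and a map $\varphi_\tau:X\to S_\tau$. We start with $s_\emptyset=\emptyset$ and $S_\emptyset=X$.

Suppose that $s=s_\tau$ and $S=S_\tau$ are given. For $m\in\omega$ and $e\in2$, let
\[
S^{m,e}=\{x\in S;\ f(x)(m)=e\},
\]
and call $(m,e)$ \emph{heavy} if $S^{m,e}$ is $(s\cat(2m+e+1))$-full. Let $S^*$ be what remains of $S$ after removing the sets $S^{m,e}$ for which $(m,e)$ is not heavy. Apply Lemma~\ref{l:full} to $S^*$ and the removed sets, giving $S^*$ the index $0$ and $S^{m,e}$ the index $2m+e+1$. It shows that $S^*$ is $(s\cat0)$-full. Choose $\varphi_\tau:X\to S^*$ with $\varphi_\tau(u)[s\cat0]=u$.

Let $m_\tau$ be the least $m$ such that both $(m,0)$ and $(m,1)$ are heavy, or $\infty$ if there is none. If $m_\tau<\infty$, put $S_{\tau e}=S^{m_\tau,e}$ and $s_{\tau e}=s\cat(2m_\tau+e+1)$. Otherwise put $S_{\tau e}=S$ and $s_{\tau e}=s$.

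For $x\in S^*$, every pair $(m,f(x)(m))$ is heavy. Therefore:
\begin{enumerate}
\item[(T1)] $\varphi_\tau(u)[s_\tau\cat0]=u$, and the bits of $f(\varphi_\tau(u))$ below $m_\tau$ do not depend on $u$.
\item[(T2)] If $m_\tau<\infty$, $\sigma$ extends $\tau0$ and $\sigma'$ extends $\tau1$, then $f(x)(m_\tau)\ne f(y)(m_\tau)$ for all $x\in S_\sigma$ and $y\in S_{\sigma'}$.
\end{enumerate}
We also choose $i\in\omega$, $\varphi_*:X\to X$ and $\psi:\omega_1\to X$ as follows, with arbitrary values where nothing is required.
\begin{enumerate}
\item[(T3)] If $f[X]$ is countable, then $f\varphi_*$ is constant and $\varphi_*(u)[i]=u$ for all $u$. If $f[X]$ is uncountable, then $f\psi$ is injective.
\end{enumerate}
The first choice is possible by Lemma~\ref{l:full}, applied to the fibres of $f$.

\begin{proof}[Proof of Proposition~\ref{p:key} under \textup{(Q)}]
Carry out this construction internally for the maps $f$ and $g$ of Lemma~\ref{l:lift}, and mark the results with superscripts. We use the following observation, along with its mirror image.
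\begin{quote}
$(*)$\quad Let $\varphi$ be internal and let $s$ be known on $c$. Suppose that, for all $u,v$, we have $\varphi(u)[s]=u$ on $c$ and $f\varphi(u)\sim_cf\varphi(v)$. Then $g\varphi$ is faithful on $c$.
\end{quote}
Indeed, if $c'\le c$ and $g\varphi(u)\sim_{c'}g\varphi(v)$, then $\varphi(u)\sim_{c'}\varphi(v)$ by \eqref{e:joint}. The position of the $j$-th bit of column $s$ is a primitive recursive function of $s$ and $j$, so $u\sim_{c'}v$.

For $j\eps\N$, let $\Theta_j$ consist of the $B$-maps $g\varphi^f_\tau$ and the $A$-maps $f\varphi^g_\tau$, where $\tau$ is either $*$ or a string of length at most $j$ coded in $\N$. This family is finite. Let $V_j$ be the set of nonzero $c$ such that no map in $\Theta_j$ is faithful on any nonzero $c'\le c$. The sets $V_j$ decrease, and each is closed under passing to smaller nonzero elements. It suffices to show that some $V_j$ is empty. Suppose that none is.

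\smallskip\noindent\emph{Claim. Below every $c\in V_j$ there is a nonzero $d$ on which $m^f_\tau$ and $m^g_\tau$ are known for all strings $\tau$ of length at most $j$.}

We treat these finitely many strings in order of length, by induction in $\cN$, shrinking $d$ at each step. When we reach $\tau$, the positions attached to its proper prefixes are known on $d$, hence so is $s^f_\tau$. If we had $d\le\bv{m^f_\tau>n}$ for all $n\eps\N$, then (T1) and $(*)$ would make $g\varphi^f_\tau$ faithful on $d$, contradicting $c\in V_j$. So $d\wedge\bv{m^f_\tau\le n}\neq0$ for some $n\eps\N$, and Lemma~\ref{l:known} applies. We treat $m^g_\tau$ in the same way. This proves the claim.

\smallskip\noindent\emph{Case 1: there is $K\eps\gimel\omega$ such that, for every $j\eps\N$, some element of $V_j$ lies below $\bv{K>j}$.}

Let $U_j$ be the set of $d\in V_j$ on which $K>j$ and on which all the positions in the claim are known. By the claim, $U_j$ is nonempty. For $u,v\eps\gimel X$, put
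\[
u\mathrel Ev\iff d\wedge u(j)=d\wedge v(j)\ \text{ for all }j\eps\N\text{ and all }d\in U_j .
\]
Choose internally a point $p^f(u)\in S^f_{u\restriction K}$, and let $\alpha(u)=r(f(p^f(u)))\in A$. Define $\beta(u)\in B$ in the same way from $g$.

Suppose that $u\mathrel Ev$ fails. Then $u(j)\ne v(j)$ on some nonzero $d'\le d\in U_j$. On $d'$, the longest common prefix of $u$ and $v$ has length at most $j$. By Lemma~\ref{l:known} we may shrink $d'$ so that this prefix is a known string $\tau$. On $d'$, the position $m^f_\tau$ equals some $m\eps\N$, and the strings $u\restriction K$ and $v\restriction K$ extend $\tau$ in different directions. By (T2), $f(p^f(u))$ and $f(p^f(v))$ differ at $m$ on $d'$. Hence $\alpha(u)\ne\alpha(v)$, and likewise $\beta(u)\ne\beta(v)$.

Lemma~\ref{l:quot} now gives an internal sequence $(w_k)$ whose terms with $k\eps\N$ meet every class. Define $u$ internally by $u(j)=1-w_j(j)$. For $k\eps\N$, any $d\in U_k$ shows that $u$ is not equivalent to $w_k$. This is a contradiction.

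\smallskip\noindent\emph{Case 2: there is no such $K$.}

Since $V_j$ is closed under passing to smaller nonzero elements, this means:
\begin{equation}\label{e:bound}
\text{for every }K\eps\gimel\omega\text{ there is }j\eps\N\text{ such that }K\le j\text{ on every element of }V_j .
\end{equation}
Apply this to $\max(i^f,i^g)$, obtaining $j_0$. Suppose that $f[X]$ were countable on some element of $V_{j_0}$. After shrinking that element, $i^f$ would be known on it, and (T3) and $(*)$ would make $g\varphi^f_*$ faithful there, which is impossible. The same applies to $g$. So $f\psi^f$ and $g\psi^g$ are injective on every element of $V_{j_0}$.

Here $\omega_1$ is the constant from $\cM$. For $\xi,\eta\eps\gimel\omega_1$, put
\[
\xi\mathrel E\eta\iff\text{for some }j\eps\N,\ \xi=\eta\text{ on every element of }V_j .
\]
This is an equivalence relation, because the $V_j$ decrease. Let $\alpha(\xi)=r(f\psi^f(\xi))\in A$ and $\beta(\xi)=r(g\psi^g(\xi))\in B$.

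Suppose that $\alpha(\xi)=\alpha(\eta)$. Let $K$ be, internally, the first position at which $f\psi^f(\xi)$ and $f\psi^f(\eta)$ differ, or $0$ if they are equal. Take $j\ge j_0$ as in \eqref{e:bound}, and let $c\in V_j$. If the two sequences differed on a nonzero $c'\le c$, then $K$ would be known on a smaller nonzero element, contradicting $\alpha(\xi)=\alpha(\eta)$. So they are equal on $c$, and $\xi=\eta$ on $c$ by injectivity. Thus $\xi\mathrel E\eta$. The same argument applies to $\beta$.

Lemma~\ref{l:quot} gives an internal sequence $(w_k)_{k<\omega}$ in $\omega_1$ whose terms meet every class. Internally, let $\xi=\sup_kw_k+1<\omega_1$. Then $\bv{\xi=w_k}=0$ for all $k$. Since no $V_j$ is empty, $\xi$ is equivalent to no $w_k$. This is again a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{t:main}]
Take the family given by Proposition~\ref{p:key}. We let $\theta$ range over its $A$-maps and $\theta'$ over its $B$-maps. Let $V(\theta)$ be the downward closed set of elements on which $\theta$ is faithful, and similarly for $\theta'$.

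The real $r(\theta(u))\in A$ determines $r_{V(\theta)}(u)$, so $R_{V(\theta)}\preceq A$. Likewise $R_{V(\theta')}\preceq B$. These two sets are therefore orthogonal, and Lemma~\ref{l:sep} gives an element $b_{\theta\theta'}$ which separates $V(\theta)$ from $V(\theta')$. Put
\[
b=\bigvee_\theta\bigwedge_{\theta'}b_{\theta\theta'} ;
\]
these finite choices and operations are justified by induction on $\N$. Every $V(\theta)$ lies below $b$, and every $V(\theta')$ lies below $\neg b$. By Proposition~\ref{p:key}, every nonzero element below $b$ lies above a nonzero element of some $V(\theta)$. Hence $r_b(x)$ is determined by the finite tuple $(r_{V(\theta)}(x))_\theta$.

For each $\theta$, the set $\{r_{V(\theta)}(x);\ r(x)\in B\}$ is an image of $B$ and a subset of $R_{V(\theta)}\preceq A$. By Lemma~\ref{l:orth}(2), it is countable. It follows that $\{r_b(x);\ r(x)\in B\}$ is countable. Since $B\subseteq R_1$, and $r(x)$ is determined by $r_b(x)$ and $r_{\neg b}(x)$, we get $B\preceq R_{\neg b}$. Symmetrically, $A\preceq R_b$.

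Finally, $R_b\perp B$ because $B\preceq R_{\neg b}$, and $R_b\preceq\R\preceq A\times B$. Lemma~\ref{l:orth}(3) gives $R_b\preceq A$. Thus $A\equiv R_b$.
\end{proof}

\section{Voting instructions and sentences of ZF}\label{s:voting}

Following \cite{geo18}, a \emph{realizability structure} is a set $\cS$ of poles of the $\lambda_c$-calculus. A formula is \emph{realized in} $\cS$ if one proof-like term realizes it for all the poles of $\cS$. We fix an enumeration of the terms and an instruction $\varsigma$, and say that $\cS$ \emph{has quote} if all its poles satisfy (Q).

\begin{corollary}\label{c:transfer}
For every sentence $\Phi$ about Boolean algebras, of first or higher order, a single proof-like term realizes
\[
(\gimel2\models\Phi)\leftrightarrow(\Fact\models\Phi)
\]
for all poles satisfying \textup{(Q)}. Hence two structures with quote which realize the same sentences of ZF realize the same sentences about $\gimel2$.
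\end{corollary}
\begin{proof}
Under (Q), the proof of Theorem~\ref{t:main} is a first-order deduction from (K1)--(K4) and instances of Proposition~\ref{p:nf}. Each of these has a realizer which does not depend on the pole. Apply the adequacy lemma.
\end{proof}

When $\Phi$ is first-order, $\Fact\models\Phi$ only quantifies over reals and sets of reals. This covers the properties which govern all the nondeterministic instructions of \cite{geo22}. For voting instructions, the translation has a simple form.

\begin{definition}
For $n\ge1$, let $D_n$ be the following sentence of ZF: there are uncountable sets of reals $A_1,\dots,A_n$ such that $\R\preceq A_1\times\dots\times A_n$, and every subset of $A_1\times\dots\times A_n$ is a countable union of boxes.
\end{definition}

A term $\phi$ is an \emph{$n$-voting instruction} for $\cS$ if, for every $\pole\in\cS$, we have $\phi\star u_1\cdots u_n\cdot\pi\in\pole$ whenever all but at most one of the processes $u_i\star\pi$ are in $\pole$. Let $N_n$ be the formula saying that $\gimel2$ does not contain $n$ pairwise disjoint nonzero elements. We use three results of \cite[\S\S3, 5, 6]{geo18}:
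\begin{itemize}
\item with a suitable formulation of $N_n$, its falsity value consists of the stacks $u_1\cdots u_n\cdot\pi$ in which all but at most one of the $u_i$ realize $\bot$;
\item $N_n$ is realized in $\cS$ if and only if there is a proof-like $n$-voting instruction for $\cS$;
\item $N_3$ is realized in $\cS$ if and only if a proof-like term computes \emph{parallel or}.
\end{itemize}
These are stated there in second-order arithmetic. They only depend on the falsity value of $N_n$, which is the same in our language.

\begin{theorem}\label{t:voting}
Let $\cS$ be a realizability structure with quote, and let $n\ge1$. There is a proof-like $n$-voting instruction for $\cS$ if and only if $\neg D_n$ is realized in $\cS$. In particular, fork corresponds to $\neg D_2$, and parallel or to $\neg D_3$.
\end{theorem}
\begin{proof}
As in Corollary~\ref{c:transfer}, it suffices to prove in $\cN$ that $D_n$ is equivalent to $\neg N_n$.

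Given $n$ disjoint nonzero elements, enlarge one of them to obtain a partition $b_1,\dots,b_n$ of $1$. By Proposition~\ref{p:Rb}, the sets $R_{b_i}$ witness $D_n$.

Conversely, let $A_1,\dots,A_n$ witness $D_n$. Each $A_i$ is orthogonal to the product of the others, which can be coded as a set of reals. So $A_i$ is a factor, and $A_i\equiv R_{b_i}$ for some $b_i$. This $b_i$ is nonzero because $A_i$ is uncountable. For $i\ne l$ we have $A_i\perp A_l$. Hence $R_{b_i\wedge b_l}$ is countable, and $b_i\wedge b_l=0$.
\end{proof}

The conversions between realizers of $\neg D_n$ and voting instructions are given by fixed proof-like terms. For example, a well-ordering of $\R$ refutes $D_2$. So, in the presence of \emph{quote}, any program for the axiom of choice can be compiled into \emph{fork}. This extends to all poles Krivine's proof that $\R$ is not well-orderable in the model of threads \cite{ra2}.

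\subsection*{The model of threads}

The model of threads satisfies (Q), and its algebra $\gimel2$ is atomless \cite{ra2}. By Theorem~\ref{t:main}, its factors are exactly the sets equivalent to some $R_b$, and every uncountable factor is equivalent to a product of two orthogonal uncountable factors.

The same tools determine the status of \emph{well-ordered choice}, the statement that every well-orderable family of nonempty sets has a choice function. Krivine and Fontanella realized it in a model where $\gimel2$ has four elements \cite{ac}. We use the following theorem of Krivine \cite{struct} (see also \cite[\S2]{ac}). There is a definable ultrafilter $\cD$ on $\gimel2$ such that the quotient of $\cN$ by the relation $\bv{x=y}\in\cD$, with membership $\bv{x\in y}\in\cD$, is isomorphic to a transitive model of ZFC inside $\cN_\in$.

\begin{proposition}
Assume \textup{(Q)}. If $\cN_\in$ satisfies well-ordered choice, then $\gimel2$ has an atom. In particular, well-ordered choice fails in the model of threads.
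\end{proposition}
\begin{proof}
For $x\eps\gimel X$, let $x_\cD=\{n\eps\N;\ x(n)\in\cD\}$. The set $W$ of these reals is the set of reals of the transitive model above. So $W$ is well-orderable, and $x_\cD=y_\cD$ if and only if $\bv{x=y}\in\cD$. For each $a\in W$, choose a real $\rho(a)$ of the form $r(x)$ with $x_\cD=a$.

If $c\notin\cD$, then $r_{\neg c}(x)$ determines $x_\cD$, so $W\preceq R_{\neg c}$. The set $T_c=\{r_c(x);\ r(x)\in\rho[W]\}$ is an image of $W$ and a subset of $R_c$, so it is countable. By countable choice and Corollary~\ref{c:cover}(2), there is an internal sequence $(w_k)$ such that, for all $c\in C\setminus\cD$, each element of $T_c$ equals $r_c(w_k)$ for some $k\eps\N$.

Define $y$ internally by $y(j)=1-w_j(j)$, and take $x$ with $r(x)=\rho(y_\cD)$. Then $b=\bv{x=y}$ belongs to $\cD$. If $b$ were not an atom, there would be $c\in C\setminus\cD$ below $b$. We would then have $r_c(y)=r_c(x)=r_c(w_k)$ for some $k\eps\N$, which fails at position $k$.
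\end{proof}

\section{Models with exactly $2^n$ factors}\label{s:examples}

It remains to check that \emph{quote} does not collapse the voting hierarchy. The consistency proof in \cite[\S7]{geo18} substitutes instructions for one another inside a process, and \emph{quote} can detect such substitutions. We use several poles instead, generalizing the idea of Krivine's example with four elements \cite{ra3}.

\begin{theorem}
For every $n\ge1$, there is a consistent realizability structure with quote in which it is realized that $\Fact$ has exactly $2^n$ elements. In this structure, $D_n\wedge\neg D_{n+1}$ is realized.
\end{theorem}
\begin{proof}
Take distinct proof-like instructions $\varsigma,\phi,\beta_1,\dots,\beta_n$. Add the rule $\varsigma\star u\cdot t_k\cdot\pi\succ u\star\underline k\cdot\pi$ to the one-step evaluation of the $\lambda_c$-calculus, which remains deterministic. For $1\le i\le n$, let $\pole_i$ be the least set of processes such that:
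\begin{itemize}
\item if $p$ evaluates in one step to an element of $\pole_i$, then $p\in\pole_i$;
\item $\beta_l\star\pi\in\pole_i$ for all $l\ne i$ and all $\pi$;
\item $\phi\star u_0\cdots u_n\cdot\pi\in\pole_i$ whenever all but at most one of the $u_l\star\pi$ are in $\pole_i$.
\end{itemize}
Let $\cS=\{\pole_1,\dots,\pole_n\}$. This structure has quote, and $\phi$ is an $(n+1)$-voting instruction, so $N_{n+1}$ is realized. For each pole, all but one of the $\beta_l$ realize $\bot$, so $\lambda u.\,u\beta_1\cdots\beta_n$ realizes $\neg N_n$. It is therefore realized that $\gimel2$ has exactly $2^n$ elements. The assertions about $\Fact$, $D_n$ and $D_{n+1}$ follow from Section~\ref{s:voting}.

For consistency, we show that no process belongs to all the $\pole_i$. Otherwise, choose such a process $p$, together with $n$ derivations of membership, so that the sum of their heights is minimal. The head of $p$ determines the last rule of each derivation.
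\begin{itemize}
\item If $p$ has a one-step reduct, that reduct belongs to all the poles by shorter derivations.
\item The head of $p$ cannot be $\beta_l$, since $p\in\pole_l$.
\item If $p=\phi\star u_0\cdots u_n\cdot\pi$, each of the $n$ derivations omits at most one of the $n+1$ indices. So some $u_l\star\pi$ belongs to all the poles by shorter derivations.
\end{itemize}
Each case is impossible. Hence no term realizes $\bot$ for all the poles of $\cS$.
\end{proof}

\section{Concluding remarks}

For countable languages with \emph{quote}, the degree of nondeterminism measured by $\gimel2$ can be read off the sets of reals of the extensional model. We do not claim this for arbitrary algebras. Some hypothesis like (Q) or (C) is to be expected, since Krivine \cite{ac} realized the full axiom of choice by extending an algebra whose $\gimel2$ has four elements.

Two questions remain open. First, which first-order theories of $\gimel2$ are compatible with \emph{quote}? We have obtained those of the finite algebras, and the model of threads gives that of atomless algebras, but the general construction of \cite{geo22} relies on substitution inside processes. Second, how much of $\gimel\omega$, beyond its subset $\gimel2$, does the extensional model determine?

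\begin{thebibliography}{9}

\bibitem{bs} S.~Burris and H.~P. Sankappanavar. \emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{geo18} G.~Geoffroy. Classical realizability as a classifier for nondeterminism. In \emph{LICS 2018}. ACM, 2018. doi:10.1145/3209108.3209140.

\bibitem{geo22} G.~Geoffroy. A first-order completeness result about characteristic Boolean algebras in classical realizability. In \emph{LICS 2022}. ACM, 2022. arXiv:2209.08838.

\bibitem{kar} A.~Karagila. Realizing realizability results with classical constructions. \emph{Bulletin of Symbolic Logic} 25(4):429--445, 2019.

\bibitem{quote} J.-L. Krivine. Dependent choice, `quote' and the clock. \emph{Theoretical Computer Science} 308:259--276, 2003.

\bibitem{ra2} J.-L. Krivine. Realizability algebras II: new models of ZF + DC. \emph{Logical Methods in Computer Science} 8(1:10), 2012.

\bibitem{ra3} J.-L. Krivine. Realizability algebras III: some examples. \emph{Mathematical Structures in Computer Science}, published online 2016. arXiv:1210.5065.

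\bibitem{struct} J.-L. Krivine. On the structure of classical realizability models of ZF. In \emph{TYPES 2014}, LIPIcs 39, pages 146--161, 2015.

\bibitem{ac} J.-L. Krivine. A program for the full axiom of choice. \emph{Logical Methods in Computer Science} 17(3:21), 2021.

\end{thebibliography}

\end{document}
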